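# Global regularity and breakdown for the nonlinear fractional wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $m u_{tt}+\partial_t^\beta u=\sigma(u_x)_x+f$ for $1<\beta<2$, when the elastic modulus $\sigma'$ is positive and has a single well. For $\beta=3/2$ this is the equation of nonlinear Lucassen waves in a lipid monolayer. For $m=0$ we prove that all smooth data, of any size, give global smooth solutions. Without a restriction on the variation of $\sigma'$, this was known only for $\beta<4/3$. For every $m>0$ and every non-affine $\sigma$ in the class, we prove that classical solutions can break down in finite time. We also derive the massless equation from a nonlinear membrane coupled to a viscous fluid, at large amplitude and on arbitrary finite time intervals. The main tool is a Hölder estimate for bounded solutions of the time-fractional $p$-system.

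## 1. Introduction

Mielke, Netz and Zendehroud [MNZ] derived the linear equation $u_{tt}+\partial_t^{3/2}u=\Delta u$ from an elastic membrane coupled to a viscous half-space. The phenomena that motivate their work are nonlinear. Kappler, Shrivastava, Schneider and Netz [KSSN, (23)] model them by
$$\partial_t^{3/2}u=\big(K_0+K_2(u_x-e_*)^2\big)u_{xx},\qquad K_0,K_2>0. \tag{1.1}$$
Numerical solutions of (1.1) develop sharp fronts at large amplitude. We determine whether such fronts can break, and whether (1.1) remains a valid limit of the coupled model at these amplitudes.

On $\mathbb T=\mathbb R/\mathbb Z$ consider
$$m u_{tt}+\partial_t^\beta u=\sigma(u_x)_x+f,\qquad u(0)=u_0,\quad u_t(0)=u_1, \tag{1.2}$$
with $m\ge0$ and $1<\beta<2$. Here $\partial_t^\beta u=I^{2-\beta}u_{tt}$, and $I^\alpha$ is convolution in time with $t^{\alpha-1}/\Gamma(\alpha)$. Throughout, $\gamma=\beta/2$ and

> **(H)** $\sigma\in C^\infty(\mathbb R)$, $\sigma'>0$, and there is $e_*\in\mathbb R$ with $(e-e_*)\sigma''(e)\ge0$ for all $e$.

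This includes (1.1). No growth condition is imposed.

A *classical solution* has $u,u_x\in C^1(\mathbb T\times[0,T])$, with $u_{tt}$ continuous for $t>0$ and dominated by an integrable function of $t$. For $m=0$ we also use the integrated form
$$u=u_0+tu_1+\partial_xI^\beta\sigma(u_x)+I^\beta f. \tag{1.3}$$

### Previous results

For $m=0$, (1.2) is the Volterra equation of viscoelasticity with kernel $t^{\beta-2}$. To my knowledge, the best large-data results are the following.

* Under a single-well hypothesis on $\sigma'$, Gripenberg [G3] constructed global weak solutions with $L^\infty$ bounds, for all $\beta\in(1,2)$.
* For $\beta\le3/2$ there are global solutions with $u_{xx}\in L^2$ [G1]; see also [E1].
* Global smooth solutions exist for $\beta<4/3$. For larger $\beta$ they are known under a restriction on the variation of $\sigma'$. See Gripenberg [G2], Engler [E2], and Bazhlekova and Clément [BC].

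The last two items do not need a single well. None of these results gives smoothness for (1.1) with large data. For orders below one, global regularity follows from a De Giorgi–Nash theory [Z], but the scalar maximum principle behind that theory fails for $\beta>1$.

For $m>0$, the corresponding Volterra kernel is bounded and has unbounded derivative. For such kernels, local existence and small-data global existence are known [HR, L]. Breakdown is known for regular kernels [D, NR] and for scalar models such as the fractal Burgers equation [ADV, KNS]. I know of no earlier breakdown result for (1.2).

### New results

**Theorem A (global regularity without inertia).** *Let $m=0$, $1<\beta<2$ and $T>0$. For all $u_0,u_1\in W^{2,\infty}(\mathbb T)$ and $f\in L^\infty(\mathbb T\times(0,T))$, equation (1.3) has exactly one distributional solution with $u,u_x$ continuous on $\mathbb T\times[0,T]$. It satisfies $u_{xx}\in L^2$ and*
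$$|u_x(x,t)-u_x(x',t')|\le C\big(|x-x'|+|t-t'|^{\gamma}\big)^{1/4}, \tag{1.4}$$
*where $C$ depends only on $\sigma,\beta,T$ and bounds for these norms of the data.*

*If the data are $C^\infty$, then $u$ is a classical solution and*
$$u\in C^1([0,T];C^\infty(\mathbb T))\cap C^\infty(\mathbb T\times(0,T]).$$

Odd data give odd solutions. Hence Theorem A also covers homogeneous Dirichlet conditions on an interval, whenever the odd extensions of the data have the stated regularity.

**Theorem B (breakdown with inertia).** *Let $m>0$, $1<\beta<2$ and $f=0$, and suppose $\sigma$ is not affine. There is $C$ such that, for every small $h>0$, there are $C^\infty$ data with*
$$|u_0'|+|u_1|\le C,\qquad |u_0''|+|u_1'|\le C/h$$
*for which (1.2) has no classical solution on $[0,Ch]$. For every classical solution, $u_x$ and $u_t$ remain bounded up to any finite time.*

The third result concerns the nonlinear version of the model of [MNZ]. The fluid velocity $w$ is defined on $\Omega=\mathbb T\times(-\infty,0)$, and
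$$\begin{gathered}
mu_{tt}=\sigma(u_x)_x-w_z|_{z=0}+f,\qquad u_t=w|_{z=0},\qquad w_t=\varepsilon^2w_{xx}+w_{zz},\\
u(0)=u_0,\qquad u_t(0)=0,\qquad w(0)=0.
\end{gathered}\tag{1.5}$$

**Theorem C (derivation at large amplitude).** *Let $u_0,f$ be smooth, $T>0$, and let $r\ge2$ be an integer. Let $\bar u$ be the solution in Theorem A with $\beta=3/2$ and $u_1=0$. For all sufficiently small $m>0$ and $\varepsilon\ge0$, system (1.5) has a solution on $[0,T]$, in the sense of (6.1), with $u_x,u_t\in L^\infty_tH^r_x$ and*
$$\|u_x-\bar u_x\|_{L^\infty(0,T;H^r)}\le C(m+\varepsilon^2).$$

In the physical constants of [MNZ], scaling to a time unit $\tau$ gives
$$m=\frac{\rho_{\rm memb}}{\sqrt{\mu\rho_{\rm bulk}\tau}},\qquad \varepsilon^2=m\,\varepsilon_0^2,$$
where $\varepsilon_0$ is the parameter that [MNZ] send to zero. They note that $\varepsilon_0\approx10$ in experiments. Theorem C applies with the material fixed and $\tau\to\infty$. For their constants, with water and $\tau=10$ ms, one has $m=10^{-5}$ and $\varepsilon^2=10^{-3}$.

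We do not treat general laws outside (H), higher dimensions, or a full Navier–Stokes bulk.

### Method and credit

We take a square root of the time operator and obtain a nonlocal $p$-system. It has the invariant regions of Chueh, Conley and Smoller [CCS]. The resulting $L^\infty$ bound is essentially that of [G3], and is related to Dafermos's redistribution of damping.

The main new step passes from boundedness to continuity. If the smallest invariant region containing the solution stops shrinking as we zoom in, then the solution is close to a corner of that region on one vertical line. At a corner the stress controls the whole state. A Gronwall argument *in space*, which needs $\gamma<1$, then spreads this information sideways.

The overall scheme resembles the use of convex functions for elliptic systems [C]. The touching argument follows Silvestre [S]. Theorem B turns the weighted relative entropy method with shifts [KV] into an obstruction to smoothness.

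## 2. A first-order system

The function $\phi(\lambda)=\lambda^{1/2}(m\lambda+\lambda^{\beta-1})^{1/2}$ is positive on $(0,\infty)$, holomorphic off $(-\infty,0]$, and maps the upper half-plane into itself. Such a function is a complete Bernstein function [SSV, Theorem 6.2]. Since $\phi(0+)=0$ and $\phi(\lambda)/\lambda\to\sqrt m$ at infinity, this means that
$$\phi(\lambda)=\sqrt m\,\lambda+\int_0^\infty(1-\exp(-\lambda s))\,k(s)\,ds,$$
with $k$ completely monotone and $\int_0^\infty\min(1,s)k(s)\,ds<\infty$. As $k\not\equiv0$, it is positive and decreasing. For $m=0$ we have $k(s)=\gamma s^{-1-\gamma}/\Gamma(1-\gamma)$.

For $t>0$ set
$$\kappa(t)=\int_t^\infty k(s)\,ds,\qquad \omega(t)=\int_0^t\kappa(s)\,ds=\int_0^\infty\min(s,t)k(s)\,ds,$$
and let $\omega=0$ for $t\le0$. Define
$$Dh=\sqrt m\,h_t+\mathcal Lh,\qquad \mathcal Lh(t)=\int_0^\infty\big(h(t)-h(t-s)\big)k(s)\,ds.$$
If $h$ is absolutely continuous and constant for $t\le0$, then $Dh=\mathcal Jh_t$, where $\mathcal J=\sqrt m+\kappa*$. Laplace transformation gives $\mathcal J^2=m+I^{2-\beta}$. Note that $D\omega=\mathcal J\kappa\ge0$.

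For a classical solution put $e=u_x$, $v=\mathcal Ju_t$ and $U=(e,v)$. Extend $U$ to $t<0$ by its initial value $(u_0',\sqrt m\,u_1)$. Since $v_t=\mathcal Ju_{tt}+\kappa u_1$, for $t>0$ we obtain
$$DU+F(U)_x=(0,\ f+u_1D\omega),\qquad F(e,v)=(-v,-\sigma(e)). \tag{2.1}$$

Let $b(e)=\sqrt{\sigma'(e)}$ for $e\ge e_*$ and $b(e)=-\sqrt{\sigma'(e)}$ for $e<e_*$. By (H), $b$ is nondecreasing and $|b|\ge c_*:=\sqrt{\sigma'(e_*)}$. Thus $\Psi(e)=\int_{e_*}^eb$ is convex and $\Psi(e)\ge c_*|e-e_*|$. Define
$$\rho_\pm(U)=\pm v+\Psi(e),\qquad \ell_a^\pm(U)=\pm v+\Psi(a)+b(a)(e-a).$$
The affine function $\ell^\pm_a$ lies below $\rho_\pm$, with equality when $e=a$.

We record two consequences of $b^2=\sigma'$. First, comparing $\int_a^e(b(s)^2-b(a)^2)\,ds$ with $\int_a^e(b(s)-b(a))\,ds$ gives
$$|\sigma(e)-\sigma(a)-\sigma'(a)(e-a)|\le C_K\,(\rho_\pm-\ell_a^\pm)(U)\qquad(|e|,|a|\le K). \tag{2.2}$$
Second, if $DU+F(U)_x=(g_1,g_2)$, then at any point where $e=a$,
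$$D[\ell_a^\pm(U)]=\pm b(a)\,\partial_x[\ell_a^\pm(U)]+b(a)g_1\pm g_2. \tag{2.3}$$

**Lemma 2.1.** *Let $m\ge0$ and $M_0=\max(\sqrt m|u_1|+\Psi(u_0'))$. Every classical solution on $[0,T]$ satisfies*
$$|v|+\Psi(e)\le M_0+\|u_1\|_\infty\,\omega(T)+\|f\|_\infty/\kappa(T).$$

*Proof.* Fix a sign. Suppose that $\rho_\pm(U)-\|u_1\|_\infty\omega$ has maximum $M>M_0$. It is attained at a point $z_0=(x_0,t_0)$ with $t_0>0$.

With $a=e(z_0)$, the function $h=\ell^\pm_a(U)-\|u_1\|_\infty\omega$ also has maximum $M$ at $z_0$, and $h\le M_0$ for $t\le0$. At $z_0$ we have $h_x=0$ and $h_t\ge0$. By (2.1) and (2.3),
$$\kappa(T)(M-M_0)\le Dh(z_0)=\pm f+(\pm u_1-\|u_1\|_\infty)D\omega\le\|f\|_\infty.\qquad\square$$

## 3. The Hölder estimate

In this section $m=0$, so $D=\mathcal L$ has order $\gamma\in(1/2,1)$. On $\mathbb H=\mathbb R\times(-\infty,0]$ consider
$$DU+F(U)_x=g. \tag{3.1}$$
Call $U$ *admissible* if the following qualitative conditions hold:

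* $U$ and $U_x$ are bounded and continuous.
* The integral $\int_0^\infty|U(x,t)-U(x,t-s)|k(s)\,ds$ is finite everywhere, and its integrals over unit time intervals are uniformly bounded.
* Equation (3.1) holds everywhere, with $g$ bounded.

These conditions justify the integrations by parts below. For weights $\varphi$ extended by zero to $t>0$, they take the form
$$\int\varphi\,DU\,dt=\int U\,D^*\varphi\,dt,\qquad D^*\varphi(t)=\int_0^\infty\big(\varphi(t)-\varphi(t+s)\big)k(s)\,ds.$$

**Theorem 3.1.** *If $U$ is admissible and $|U|,|g|\le K$, then*
$$|U(x,t)-U(x',t')|\le C(K,\sigma,\gamma)\big(|x-x'|+|t-t'|^\gamma\big)^{1/4}.$$

For $t_0\le0$, the function $U(x_0+Rx,t_0+R^{1/\gamma}t)$ is admissible, with source multiplied by $R$. So the theorem also shows that admissible solutions with $g=0$ are constant.

In the rest of this section, solutions of (3.1) are admissible and bounded by $K$. Constants depend on $K,\sigma,\gamma$. Write
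$$Q_R=[-R,R]\times[-R^{1/\gamma},0],\qquad [W]_R^2=\frac1{|Q_R|}\int_{Q_R}|W|^2,$$
$$E(R)=\min_{P\in\mathbb R^2}[U-P]_R,\qquad S(R)=\max_{Q_R}\rho_+(U)+\max_{Q_R}\rho_-(U).$$
The function $S$ is nondecreasing and bounded.

### 3.1. If the invariant region does not shrink, the solution is nearly constant

**Lemma 3.2.** *Let $U_n$ be solutions with $\sup|g_n|\to0$. Suppose that $S_n(R)-S_n(R')\to0$ for all $R>R'>0$. Then $E_n(R)\to0$ for every $R>0$.*

*Proof.* By scaling, and since the hypotheses pass to subsequences, it suffices to show $E_n(1)\to0$ along a subsequence. We may assume that there are numbers $M_\pm$ with
$$\max_{Q_R}\rho_\pm(U_n)\to M_\pm\quad\text{for every }R>0. \tag{3.2}$$

*Step 0: weights.* For $p\ge2$ let $\varphi_p(t)=\min(|t|^p,|t|^{-1-\gamma})$ for $t<0$, and $\varphi_p(t)=0$ for $t\ge0$. With $C$ independent of $p$,
$$|D^*\varphi_p(t)|\le Cp^\gamma\max(1,|t|^{-\gamma})\,\varphi_p(t)\qquad(t<0). \tag{3.3}$$
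Indeed, for $|t|\le1$, integrate the bound $|\varphi_p(t)-\varphi_p(t+s)|\le\varphi_p(t)\min(1,ps/|t|)$ against $k$. For $|t|\ge1$ and $s\le|t|/2$, the difference is at most $C\varphi_p(t)\min(1,ps)$. For $|t|\ge1$, the range $s\ge|t|/2$ contributes at most $C\varphi_p(t)+k(|t|/2)\int\varphi_p\le C\varphi_p(t)$.

Let $\langle h\rangle(x)$ be the average of $h(x,\cdot)$ with respect to the probability density proportional to $\varphi_2$.

*Step 1: two good lines.* We claim that there are $x_n^\pm\to0$ and functions $\ell_n^\pm=\ell^\pm_{a_n^\pm}$, with $|a_n^\pm|\le K$, such that
$$\big\langle|\ell_n^\pm(U_n)-M_\pm|\big\rangle(x_n^\pm)\to0. \tag{3.4}$$
Fix a sign and omit it. Put
$$\psi(x,t)=\sqrt{1+x^2}-1+\log(1+|t|).$$
This function vanishes only at the origin, tends to infinity at infinity, and satisfies $|\psi_x|+|D\psi|\le C$ on $\mathbb H$.

For fixed $\delta>0$, the function $\rho(U_n)-\delta\psi$ attains its maximum $\mu_n$ over $\mathbb H$ at a point $z_n=(x_n,t_n)$, in a box independent of $n$. Using (3.2) on small boxes gives $\liminf\mu_n\ge M$. Using it on a large box gives $\mu_n\le M+o(1)-\delta\psi(z_n)$. Hence $\mu_n\to M$ and $z_n\to0$. By a diagonal argument, the same holds for some sequence $\delta=\delta_n\to0$.

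Take $a_n=e_n(z_n)$. Then $h_n=\ell_n(U_n)-\delta_n\psi$ also attains its maximum $\mu_n$ at $z_n$, so $\partial_xh_n(z_n)=0$. By (2.3),
$$\int_0^\infty\big(\mu_n-h_n(x_n,t_n-s)\big)k(s)\,ds=Dh_n(z_n)=O(\delta_n+\sup|g_n|).$$
The integrand is nonnegative, and $k$ has a positive lower bound on each bounded interval. Thus $\ell_n(U_n(x_n,\cdot))\to M$ in $L^1(-L,0)$ for every $L$. Boundedness gives (3.4).

*Step 2: a corner.* Let $P_n^\pm=\langle U_n\rangle(x_n^\pm)$. Along a subsequence, $P_n^\pm\to P^\pm$. By (3.4), Jensen's inequality and (3.2),
$$M_\pm-o(1)\le\ell_n^\pm(P_n^\pm)\le\rho_\pm(P_n^\pm)\le\langle\rho_\pm(U_n)\rangle(x_n^\pm)\le M_\pm+o(1).$$
Hence $\rho_\pm(P^\pm)=M_\pm$. Moreover, both $(\rho_\pm-\ell_n^\pm)(P_n^\pm)$ and $\langle(\rho_\pm-\ell_n^\pm)(U_n)\rangle(x_n^\pm)$ tend to zero.

By (2.2), $F$ differs from an affine map by at most $C(\rho_\pm-\ell_n^\pm)$. Affine maps commute with averages, so
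$$\langle F(U_n)\rangle(x_n^\pm)\to F(P^\pm). \tag{3.5}$$
By (3.1) and (3.3), the functions $\langle F(U_n)\rangle$ are uniformly Lipschitz in $x$. Therefore $F(P^+)=F(P^-)$. Since $F$ is injective, $P^+=P^-$. Call this point $P=(e_P,v_P)$. It satisfies $\rho_\pm(P)=M_\pm$ for both signs.

Let $\iota=\operatorname{sign}b(e_P)$ and $\Theta(U)=\iota(\sigma(e_P)-\sigma(e))$. If $|U|\le K$ and $\rho_\pm(U)\le M_\pm+\delta$ for both signs, then
$$|v-v_P|\le\Psi(e_P)-\Psi(e)+\delta\le|b(e_P)|\,\iota(e_P-e)+\delta.$$
In particular, $\iota(e_P-e)\ge-\delta/c_*$. The numbers $\Theta(U)$ and $\iota(e_P-e)$ have the same sign and comparable size. Hence $|U-P|\le C_1\Theta(U)+C_2\delta$. By (3.2),
$$|U_n-P|\le C_1\Theta(U_n)+o(1)\quad\text{uniformly on each box}. \tag{3.6}$$
Together with (3.5), this gives $\langle|U_n-P|\rangle(x_n^+)\to0$.

*Step 3: Gronwall in space.* Fix $p\ge2$ and $0<\tau<1/2$. For $|x|\le1$ set
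$$A_n(x)=\int\Theta(U_n)\varphi_p\,dt,\qquad B_n(x)=\int|U_n-P|\varphi_p\,dt.$$
By (3.6), $B_n\le C_1A_n+o(1)$ uniformly. Also $A_n(x_n^+)\to0$, because $\varphi_p\le\varphi_2$. The second equation in (3.1) gives
$$A_n'=-\iota\int(v_n-v_P)D^*\varphi_p\,dt+o(1).$$
Split this integral at $|t|=\tau$ and use (3.3):
$$|A_n'|\le Cp^\gamma\tau^{-\gamma}B_n+Cp^\gamma\tau^p+o(1).$$
Gronwall's inequality, starting at $x_n^+$, yields
$$\limsup_n\sup_{|x|\le1}B_n(x)\le Cp^\gamma\tau^p\exp(Cp^\gamma\tau^{-\gamma}).$$
Since $\varphi_p\ge(2\tau)^p$ on $[-1,-2\tau]$,
$$\limsup_n\int_{Q_1}|U_n-P|\le C\tau+Cp^\gamma2^{-p}\exp(Cp^\gamma\tau^{-\gamma}).$$
The last term tends to zero as $p\to\infty$, because $\gamma<1$. Then let $\tau\to0$. Thus $U_n\to P$ in $L^1(Q_1)$, and by boundedness also in $L^2(Q_1)$. $\square$

### 3.2. Small oscillation improves

Write $\Delta_hW(x,t)=W(x,t)-W(x,t-h)$ and $\mathcal T(W)=\sum_{j\ge0}2^{-j/2}[W]_{2^j}$. For each fixed $R$,
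$$\Big\|\int_{-\infty}^0\frac{|W(\cdot,t)|}{(1+|t|)^{1+\gamma}}\,dt\Big\|_{L^2(-R,R)}\le C_R\,\mathcal T(W). \tag{3.7}$$
Indeed, if $2^j\ge R$, Cauchy–Schwarz bounds the contribution of $2^{j-1}\le|t|^\gamma\le2^j$ by
$$C\,2^{-j(1+1/\gamma)}\,2^{j/(2\gamma)}\,|Q_{2^j}|^{1/2}[W]_{2^j}\le C\,2^{-j/2}[W]_{2^j}.$$
The remaining times lie in one fixed box.

**Lemma 3.3.** *Let $U$ be a solution, $\bar U=(\bar e,\bar v)$ a constant with $|\bar U|\le K$, and $W=U-\bar U$. For $0<h\le1$,*
$$[\Delta_hW]_1\le Ch^{\gamma/2}\big(\mathcal T(W)+\sup|g|\big).$$
*The same bound, with $g=0$, holds for smooth solutions of $DW+F'(\bar U)W_x=0$ with $\mathcal T(W)<\infty$.*

*Proof.* Introduce the relative entropy and its flux,
$$\eta(U|\bar U)=\tfrac12(v-\bar v)^2+\int_{\bar e}^e(\sigma(s)-\sigma(\bar e))\,ds,\qquad q(U|\bar U)=-(v-\bar v)(\sigma(e)-\sigma(\bar e)). \tag{3.8}$$
Then $\eta$ is uniformly convex, $\nabla\eta\cdot F(U)_x=q_x$, and $\eta+|q|+|\nabla\eta|^2\le C|W|^2$.

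Let $\tilde U=U$ for $t\ge-8^{1/\gamma}$ and $\tilde U=\bar U$ for earlier times. On $Q_4$,
$$D\tilde U+F(U)_x=g+\tilde g,\qquad \tilde g(x,t)=\int_{-\infty}^{-8^{1/\gamma}}W(x,s)k(t-s)\,ds.$$
By (3.7), $[\tilde g]_4\le C\mathcal T(W)$. Multiplying by $\nabla\eta$ and using uniform convexity gives, on $Q_4$,
$$D[\eta(\tilde U|\bar U)]+q_x+c\int_0^1|\Delta_sW|^2k(s)\,ds\le C|W|\,|g+\tilde g|.$$
Integrate against a smooth cutoff $\zeta\ge0$ on $\mathbb H$ that equals $1$ on $Q_2$ and is supported in $Q_4$. After extension by zero to $t>0$ we still have $D^*\zeta\ge-C$, since the downward jump contributes positively. As $\eta\ge0$, we get
$$\int_0^1k(s)\int_{Q_2}|\Delta_sW|^2\,ds\le C\big(\mathcal T(W)+\sup|g|\big)^2.$$
Split a step of length $h$ into steps $s$ and $h-s$, and average over $s$:
$$\int_{Q_1}|\Delta_hW|^2\le\frac4h\int_0^h\int_{Q_2}|\Delta_sW|^2\,ds.$$
Since $1/h\le Ch^\gamma k(s)$ for $s\le h$, the estimate follows.

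The linear system corresponds to the law $e\mapsto\sigma'(\bar e)e$. For it, the same proof needs no bound on $|W|$. $\square$

**Lemma 3.4.** *If $W$ solves $DW+F'(\bar U)W_x=0$ in distributions on $\{t<0\}$, and $[W]_R\le CR^{1/4}$ for $R\ge1$, then $W$ is constant.*

*Proof.* The weak formulation makes sense by (3.7). After mollifying in $x$, and in $t$ using only past values, we may assume that $W$ is smooth. The rescaled Lemma 3.3 reads
$$[\Delta_hW]_R\le CR^{-1/2}\sum_{j\ge0}2^{-j/2}[W]_{2^jR}\qquad(R\ge1,\ h\le1).$$
So $\Delta_hW$ is a solution whose growth exponent is lower by $1/2$. Four applications give
$$\int_{Q_R}|\Delta_h^4W|^2\le CR^{1+1/\gamma-7/2}\to0\qquad(R\to\infty).$$
Hence $W$ is a polynomial in $t$ of degree at most three, with coefficients depending on $x$. A nonzero coefficient of a positive power of $t$ would force $[W]_R^2\ge cR^{2/\gamma-1}\ge cR$ for large $R$, contrary to the growth bound. So $W_t=0$. The equation then gives $W_x=0$, since $F'(\bar U)$ is invertible. $\square$

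**Lemma 3.5.** *There is $\delta_0>0$ with the following property. If $0<\delta\le\delta_0$, $\sup|g|\le\delta_0\delta$, and $E(R)\le\delta R^{1/4}$ for all $R\ge1$, then $E(R)\le\delta R^{1/4}$ for all $R>0$.*

*Proof.* It suffices to obtain the conclusion for $1/2\le R\le1$. Rescaling by $1/2$ then reproduces the hypotheses with $2^{-1/4}\delta$ in place of $\delta$, and we can iterate.

Suppose this fails for solutions $U_n$ with $\delta_n\to0$ and $\sup|g_n|/\delta_n\to0$. Let $\bar U_n$ be the mean of $U_n$ on $Q_1$, and set
$$W_n=\frac{U_n-\bar U_n}{\delta_n},\qquad Z_n=\frac{F(U_n)-F(\bar U_n)}{\delta_n}.$$
Comparing means on successive dyadic boxes gives $[W_n]_R\le CR^{1/4}$ for $R\ge1$. We also have
$$DW_n+\partial_xZ_n=g_n/\delta_n,\qquad Z_n=F'(\bar U_n)W_n+O(\delta_n|W_n|^2).$$
Since $F$ is bi-Lipschitz on bounded sets, $|Z_n|$ is comparable to $|W_n|$, and $|\Delta_hZ_n|\le C|\Delta_hW_n|$.

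Along a subsequence, $\bar U_n\to\bar U$ and $W_n\rightharpoonup W$ in $L^2$ of each box. The tails in (3.7) are uniformly small, so $W$ satisfies the hypotheses of Lemma 3.4. Its mean on $Q_1$ is zero, hence $W=0$. Consequently $Z_n\rightharpoonup0$ as well.

Let $Z_n^h$ be the time convolution of $Z_n$ with a smooth probability density supported in $(0,h)$. Lemma 3.3 gives $[Z_n-Z_n^h]_1\le Ch^{\gamma/2}$. For fixed $h$, the derivatives $\partial_tZ_n^h$ are bounded in $L^2(Q_1)$. So are the derivatives $\partial_xZ_n^h$, by the equation and (3.7). Rellich's theorem gives $[Z_n^h]_1\to0$.

Letting $h\to0$, we find $[Z_n]_1\to0$ and hence $[W_n]_1\to0$. Thus $E_n(R)=o(\delta_n)$ uniformly for $1/2\le R\le1$, a contradiction. $\square$

### 3.3. Proof of Theorem 3.1

There is $N\ge\max(2,K,\delta_0^{-2})$ such that the conditions
$$\sup|g|\le1/N,\qquad S(N)-S(1/N)\le1/N \tag{3.9}$$
imply $E(R)\le\delta_0R^{1/4}$ for all $R\ge1$. Indeed, since $E\le K$, only radii $1\le R\le R_0=(K/\delta_0)^4$ matter. For these, $E(R)\le CE(R_0)$. A sequence of counterexamples with $N\to\infty$ would contradict Lemma 3.2.

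Now center the boxes at an arbitrary point of $\mathbb H$, and let $R_j=N^{-2j}$ for $j\ge1$. The intervals $[R_j/N,NR_j]$ have disjoint interiors, and $S$ is monotone and bounded. So there is $j\le j_0(K,\sigma,\gamma)$ with $S(NR_j)-S(R_j/N)\le1/N$.

After rescaling by $R_j$, both conditions in (3.9) hold, because $KR_j\le1/N$. Lemma 3.5 gives
$$E(R)\le\delta_0(R/R_j)^{1/4}\le CR^{1/4}\qquad\text{for all }R>0,$$
with $C$ independent of the center.

We conclude by Campanato's argument. Summing over dyadic boxes shows that $U(z)$ differs from its mean on $z+Q_R$ by at most $CR^{1/4}$. Given $z=(x,t)$ and $z'=(x',t')$ with $t'\le t$, take $R=|x-x'|+|t-t'|^\gamma$. Then $z'+Q_R\subset z+Q_{2R}$, so the means on these two boxes differ by at most $CR^{1/4}$. $\square$

## 4. Proof of Theorem A

For $y=I^\beta G$ write $\partial_t^\beta y=G$. Let $X=X_T$ be the space of such $y$ with $G,y_{xx}\in L^2(\mathbb T\times(0,T))$, normed by $\|G\|_2+\|y_{xx}\|_2$. It embeds in $C^{1/2}([0,T];L^2)$. Let
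$$X^j=\{y:\partial_x^iy\in X\text{ for }0\le i\le j\},\qquad X^\infty=\bigcap_jX^j.$$
We need a standard maximal regularity statement and include its proof.

**Lemma 4.1.** *If $a$ is continuous and positive on $\mathbb T\times[0,T]$, then $\partial_t^\beta-a\partial_x^2:X\to L^2$ is an isomorphism. The norm of its inverse is bounded in terms of $\beta$, $T$, the upper and lower bounds of $a$, and its modulus of continuity. The same bound holds on shorter time intervals.*

*Proof.* First let $a=a(x)$. Then $-a\partial_x^2$, with domain $H^2$, is nonnegative and self-adjoint in $L^2(dx/a)$. For $\operatorname{Re}\lambda>0$ and $\nu\ge0$ we have $|\lambda^\beta+\nu|\ge c_\beta(|\lambda|^\beta+\nu)$. Expand in eigenfunctions and apply Plancherel's theorem on $\operatorname{Re}\lambda=1/T$. This gives the result, with a constant $C_0$ depending only on $\beta$ and the bounds of $a$.

In general, choose a partition $0=t_0<t_1<\dots$ of $[0,T]$ such that $|a-a(\cdot,t_j)|\le1/(2C_0)$ on $[t_j,t_{j+1}]$. If $\partial_t^\beta y-ay_{xx}=h$, freezing the coefficient at $t_j$ gives
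$$\|y\|_{X_{t_{j+1}}}\le C_0\|h\|_2+C\|y\|_{X_{t_j}}+\tfrac12\|y\|_{X_{t_{j+1}}}.$$
Induction proves the estimate. The method of continuity, starting from $a=1$, gives surjectivity. $\square$

**Uniqueness.** If $u,\tilde u$ are two solutions, put $Y=I^\beta(\sigma(u_x)-\sigma(\tilde u_x))$. Then $Y_x=u-\tilde u$. Hence $Y\in X$ and $\partial_t^\beta Y=aY_{xx}$, where
$$a=\int_0^1\sigma'\big(su_x+(1-s)\tilde u_x\big)\,ds.$$
Lemma 4.1 gives $Y=0$.

**Time regularity.** Let the data be smooth and put $u^0=u_0+tu_1$. Suppose $u=u^0+y$ is a solution with $y\in X^\infty$.

Then $G=\sigma(u_x)_x+f$ and $u_t=u_1+I^{\beta-1}G$ belong to $C([0,T];C^\infty)$. Hence $G\in C^1([0,T];C^\infty)$ and
$$u_{tt}=G(0)\,\frac{t^{\beta-2}}{\Gamma(\beta-1)}+I^{\beta-1}G_t. \tag{4.1}$$
So $u$ is classical. If $G$ is $C^j$ in time for $t>0$, then $I^\beta G$ is $C^{j+1}$ there, as one sees by splitting $G$ with a cutoff near $t=0$. By induction, $u$ is smooth for $t>0$.

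**The Hölder bound.** Lemma 2.1 bounds $e$ and $v$. By (2.1), the pair $(e,v-\omega u_1)$ solves (3.1) on $\mathbb R\times(-\infty,T]$, with
$$g=(\omega u_1',\,f)\quad(t>0),\qquad g=(0,\,-\sigma(u_0')_x)\quad(t\le0).$$
After translation in time it is admissible, since its time derivative is continuous for $t>0$ and dominated by an integrable function. Theorem 3.1 gives (1.4).

Lemma 4.1 therefore applies to $a=\sigma'(e)$ with a constant depending only on the data. Since $\partial_t^\beta y-ay_{xx}=au^0_{xx}+f$, it bounds $\|y\|_X$.

**Higher derivatives.** For $n\ge2$,
$$(\partial_t^\beta-a\partial_x^2)\,\partial_x^{n-1}y=\partial_x^{n-1}f+a\,\partial_x^{n+1}u^0+\mathcal R_n.$$
Here $\mathcal R_n$ is a sum of bounded factors times products $\prod_{i=1}^l\partial_x^{j_i}e$, with $l\ge2$, $j_i\ge1$ and $\sum j_i=n$.

Fix $0<\delta<1$. By (1.4) and mollification in $x$, we can write $e=e^\flat+e^\sharp$ with $\|e^\flat\|_{C^n_x}\le C_\delta$ and $|e^\sharp|\le\delta$. The Gagliardo–Nirenberg inequality, applied to $e^\sharp$ at each time, gives
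$$\|\partial_x^je\|_{L^{2n/j}}\le C\delta^{1-j/n}\big(\|\partial_x^ne\|_{L^2}+C_\delta\big)^{j/n}\qquad(1\le j<n).$$
By Hölder's inequality, $\|\mathcal R_n\|_{L^2}\le C\delta\|\partial_x^ne\|_{L^2}+C_\delta$. For small $\delta$ the first term is absorbed in the estimate of Lemma 4.1. Thus every norm $\|y\|_{X^j}$ is bounded in terms of the data.

**Existence for smooth data.** Consider the set of $\theta\in[0,1]$ for which the data $\theta(u_0,u_1,f)$ have a solution with $y\in X^\infty$. It contains $0$. It is closed by the preceding bounds and the Arzelà–Ascoli theorem.

To prove that it is open, we use Angenent's parameter trick. Define
$$\mathcal N(y,\theta,\xi)=\partial_t^\beta y-\sigma\big(y_x+\theta u^0_x(\cdot+\xi)\big)_x-\theta f(\cdot+\xi).$$
This is a smooth map $X^2\times\mathbb R^2\to L^2_tH^2_x$. Indeed, $y_x$ lies in the Banach algebra $C(\mathbb T\times[0,T])\cap L^2_tH^3_x$, on which composition with $\sigma$ is smooth.

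At a solution in $X^\infty$, the derivative in $y$ is $Lz=\partial_t^\beta z-(az_x)_x$, with positive $a\in C([0,T];C^\infty)$. Differentiating up to twice in $x$ and using Lemma 4.1 gives, for $t\le T$,
$$\|z\|_{X^2_t}\le C\|Lz\|_{L^2(0,t;H^2)}+C\|z\|_{L^2(0,t;H^3)}.$$
Interpolate $H^3$ between $H^4$ and $L^2$, and use $\|z(s)\|_{L^2}\le C\|z\|_{X_s}$. Gronwall's inequality then removes the last term. By the method of continuity from $a=1$, $L$ is an isomorphism.

The implicit function theorem gives locally unique zeros $y(\theta,\xi)\in X^2$, smooth in the parameters. Local uniqueness implies $y(\theta,\xi)=y(\theta,0)(\cdot+\xi)$ for small $\xi$. Smoothness in $\xi$ then gives $y(\theta,0)\in X^\infty$. So the set is open, and it contains $\theta=1$.

**General data.** Approximate the data by smooth data with uniformly bounded norms. The bounds on $\|u_x\|_\infty$ and $\|y\|_X$, and the bound (1.4), are uniform. The spatial mean of $u$ is given explicitly by (1.3). Along a subsequence, $u$ and $u_x$ converge uniformly, and the limit is the required solution. $\square$

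## 5. Proof of Theorem B

Rescaling time multiplies $\sigma$ by a positive constant and reduces the problem to $m=1$. Lemma 2.1 bounds $u_x$ and $v$. The Volterra equation $u_t+\kappa*u_t=v$ then bounds $u_t$. It remains to construct the data.

**Two states.** Since $\sigma$ is not affine, there is $e_R$ with $\sigma'(e_R)>c_*^2$. Put
$$U_L=\Big(e_*,\ \frac{\sigma(e_*)-\sigma(e_R)}{c_*}\Big),\qquad U_R=(e_R,0).$$
With the notation (3.8), a direct calculation gives
$$q(U_L|U_R)+c_*\eta(U_L|U_R)=-\frac1{c_*}\int_{e_R}^{e_*}\big(\sigma(s)-\sigma(e_R)\big)\big(\sigma'(s)-c_*^2\big)\,ds<0. \tag{5.1}$$

Choose smooth periodic data such that $(u_0',u_1)$ equals $U_L$ on $[-1/8,-h]$ and $U_R$ on $[h,1/8]$, with the bounds stated in the theorem. The mean of $u_0'$ is made zero by an adjustment outside $[-1/8,1/8]$.

Suppose that a classical solution exists on $[0,T]$, with $T\le1$. By Lemma 2.1, $U$ takes values in a closed ball $\mathcal K$ independent of $h$ and $T$.

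**Two entropies.** For $\alpha>0$ set
$$(\eta_1,q_1)=(\eta,q)(\cdot|U_L),\qquad(\eta_2,q_2)=\alpha\,(\eta,q)(\cdot|U_R).$$
Taylor expansion at $U_L$ gives $|q_1|\le c_*\eta_1+C|U-U_L|^3$ on $\mathcal K$. On $\mathcal K\cap\{\eta_1=\eta_2\}$ we have $|U-U_L|\le C\sqrt\alpha$. Therefore, on this set,
$$q_2-q_1\le q_2+c_*\eta_2+C\alpha^{3/2}\le\alpha\big[q(U_L|U_R)+c_*\eta(U_L|U_R)\big]+C'\alpha^{3/2}.$$
By (5.1), we can fix $\alpha$ so small that the right side is negative. By compactness there are $\lambda,c_0>0$ with
$$q_2-q_1-\lambda(\eta_1-\eta_2)^2\le-c_0\quad\text{on all of }\mathcal K. \tag{5.2}$$
Choose $\Lambda$ so that $|q_i|\le\Lambda\eta_i$ and $\lambda|\eta_1-\eta_2|\le\Lambda$ on $\mathcal K$.

**A moving interface.** Assume $2\Lambda T\le1/8$, and solve
$$Y'(t)=-\lambda(\eta_1-\eta_2)\big(U(Y(t),t)\big),\qquad Y(0)=0.$$
Define
$$H(t)=\int_{-\Lambda(2T-t)}^{Y(t)}\eta_1(U)\,dx+\int_{Y(t)}^{\Lambda(2T-t)}\eta_2(U)\,dx.$$
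Then $H\ge0$ and $H(0)\le Ch$. Let $\chi_1,\chi_2$ be the indicator functions of the two space-time regions of integration, for $0<t<T$.

By (2.1) and convexity,
$$\partial_t\eta_i(U)+\partial_xq_i(U)+\mathcal L[\eta_i(U)]\le C\,D\omega.$$
Integrate over the two regions. The outer boundaries contribute nonpositive terms to $H'$, because $|q_i|\le\Lambda\eta_i$. Since $U$ is continuous across the interface, its contribution is $Y'(\eta_1-\eta_2)+q_2-q_1$. This is at most $-c_0$ by (5.2). Hence
$$0\le H(T)\le Ch-c_0T+CT\int_0^TD\omega\,dt-\sum_i\iint\chi_i\,\mathcal L[\eta_i(U)].$$

We have $\int_0^TD\omega\,dt\le\omega(T)+\omega(T)^2$. The regions have width $O(T)$ and lateral boundaries of speed at most $\Lambda$. Thus
$$\|\chi_i-\chi_i(\cdot,\cdot+s)\|_{L^1(\mathbb R^2)}\le CT\min(s,T).$$
Moving the time difference onto $\chi_i$ and using the boundedness of $\eta_i(U)$, we obtain
$$\Big|\iint\chi_i\,\mathcal L[\eta_i(U)]\Big|\le CT\int_0^\infty\min(s,T)k(s)\,ds=CT\omega(T).$$
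Altogether,
$$c_0T\le C_3h+C_3T\omega(T),$$
with $C_3$ independent of $h$ and $T$. Since $\omega(0+)=0$, this is false for $T=2C_3h/c_0$ when $h$ is small. $\square$

## 6. Proof of Theorem C

A solution of (1.5) means a pair with $w\in L^\infty_tL^2(\Omega)\cap L^2_tH^1(\Omega)$, $w|_{z=0}=u_t$ and the stated initial values, such that
$$\frac d{dt}\Big(m\int_{\mathbb T}u_t\,\zeta|_{z=0}+\int_\Omega w\zeta\Big)+\int_\Omega(w_z\zeta_z+\varepsilon^2w_x\zeta_x)=\int_{\mathbb T}\big(\sigma(u_x)_x+f\big)\zeta|_{z=0} \tag{6.1}$$
for all $\zeta\in H^1(\Omega)$.

**The approximate solution.** Put $\bar e=\bar u_x$, $\bar G=\sigma(\bar e)_x+f$ and
$$\bar w(x,z,t)=\int_0^t\frac{\exp(-z^2/4s)}{\sqrt{\pi s}}\,\bar G(x,t-s)\,ds.$$
Then $\bar w_t=\bar w_{zz}$, $\bar w_z|_{z=0}=\bar G$ and $\bar w|_{z=0}=I^{1/2}\bar G=\bar u_t$. By Theorem A, all $x$-derivatives of $\bar w$ and $\bar w_z$ are bounded in $L^2(\Omega)$ on $[0,T]$. By (4.1), $\|\bar u_{tt}\|_{H^r}\le Ct^{-1/2}$.

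The differences $p=u_x-\bar e$, $W=w-\bar w$ and $V=W|_{z=0}$ must solve, with zero initial values,
$$\begin{aligned}
p_t&=V_x,\\
mV_t+W_z|_{z=0}&=\big(\sigma(\bar e+p)-\sigma(\bar e)\big)_x-m\bar u_{tt},\\
W_t-W_{zz}-\varepsilon^2W_{xx}&=\varepsilon^2\bar w_{xx}.
\end{aligned}$$
Project this system onto finitely many Fourier modes in $x$. The linear part for $(V,W)$ is the parabolic problem of the closed form $\int_\Omega(W_z^2+\varepsilon^2W_x^2)$, in the Hilbert space with squared norm $m\|V\|_2^2+\|W\|_2^2$. The remaining terms are locally Lipschitz, or are given sources integrable in time. So the projected system has a local solution, which satisfies the usual energy identities and continues as long as it stays bounded.

**Uniform estimate.** Put $a=\sigma'(\bar e+p)\ge c_*^2$ and
$$\mathcal E=\sum_{j=0}^r\Big(m\|\partial_x^jV\|_2^2+\|\partial_x^jW\|_2^2+\int_{\mathbb T}a|\partial_x^jp|^2\Big),\qquad\mathcal F=\sum_{j=0}^r\|\partial_x^jW_z\|_2^2.$$
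The trace inequality in $z$ gives
$$\|V\|_{H^r}\le C\mathcal E^{1/4}\mathcal F^{1/4}, \tag{6.2}$$
with $C$ independent of $m$ and $\varepsilon$.

While $\mathcal E\le1$, the Sobolev product and commutator estimates give, for $j\le r$,
$$\big\|\partial_x^{j+1}\big(\sigma(\bar e+p)-\sigma(\bar e)\big)-a\,\partial_x^{j+1}p\big\|_2\le C\mathcal E^{1/2}.$$
Also $|a_x|\le C$ and $|a_t|\le C(1+\|V\|_{H^r})$. Using $p_t=V_x$,
$$\int a\,\partial_x^{j+1}p\,\partial_x^jV=-\frac12\frac d{dt}\int a|\partial_x^jp|^2+\frac12\int a_t|\partial_x^jp|^2-\int a_x\,\partial_x^jp\,\partial_x^jV.$$
Test the system with $(-1)^j\partial_x^{2j}W$ and sum over $j$. The projection does not affect these test functions, so
$$\tfrac12\mathcal E'+\mathcal F\le C\mathcal E+C\big(\mathcal E^{1/2}+mt^{-1/2}\big)\|V\|_{H^r}+C\varepsilon^2\mathcal E^{1/2}.$$
By (6.2) and Young's inequality,
$$\mathcal E'+\mathcal F\le C\mathcal E+Cm^{4/3}t^{-2/3}\mathcal E^{1/3}+C\varepsilon^4\le Ct^{-2/3}\big(\mathcal E+m^2+\varepsilon^4\big).$$
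Since $t^{-2/3}$ is integrable, Gronwall's inequality gives
$$\mathcal E(t)+\int_0^t\mathcal F\le C(m+\varepsilon^2)^2.$$
For small $m$ and $\varepsilon$ this is less than $1$. Hence the projected solutions exist on $[0,T]$ and satisfy this bound, uniformly in the number of modes.

**Passage to the limit.** The functions $p$ are bounded in $L^\infty_tH^r_x$. By (6.2), $p_t$ is bounded in $L^4_tH^{r-1}_x$. Along a subsequence, $p$ therefore converges in $C([0,T];H^{r-1})$, while $V$ and $W$ converge weakly. This suffices to pass to the limit in the weak formulation.

The pair $u=\bar u+\int_0^tV$, $w=\bar w+W$ solves (6.1). The error estimate follows by weak lower semicontinuity. $\square$
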